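\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Pic{{\rm Pic\,}}
\def\Eff{\overline{\rm Eff}}
\def\vol{{\rm vol}}
\def\ord{{\rm ord}}
\def\ov{\overline}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}

\title{Effective divisors on $\ov M_{0,7}$ and a hyperbolic root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective cone of the moduli space $\ov M_{0,n}$ is known for
$n\leq 6$. We determine the pseudo-effective cone of $\ov M_{0,7}$
inside an explicit region of full dimension $42$, which is a
neighbourhood of the anticanonical class. The answer is given by the
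roots of an even lattice of signature $(1,20)$ attached to the odd
graph on $35$ vertices. In the same region we compute the volume
function and prove a Riemann--Roch formula. We also find all movable
curve classes of canonical degree zero. The proofs use a triple cover
of $\ov M_{0,7}$ birational to the Hilbert square of a K3 surface.
\end{abstract}

\section*{Introduction}

The moduli space $\ov M_{0,n}$ of stable rational curves with $n$
marked points is a smooth rational variety whose Picard group is
generated by the boundary divisors \cite{K}. It is a long-standing
problem to decide which classes in this group are effective. The
surface $\ov M_{0,5}$ is the del Pezzo surface of degree 5. Its
effective cone is spanned by the ten boundary curves, whose incidence
graph is the Petersen graph. Keel and Vermeire \cite{Ve} found extremal
divisors on $\ov M_{0,6}$ which are not in the boundary, and Hassett
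and Tschinkel \cite{HT} proved that these complete the list for $n=6$.

For $n=7$ further extremal divisors were constructed from hypertrees by
Castravet and Tevelev \cite{CT}. Opie \cite{O} and Doran, Giansiracusa
and Jensen \cite{DGJ} showed that there are others, and Dutour Sikiri\'c
and Jovinelly \cite{DJ} found more than $100\,000$ by computer. Moon
\cite{Mo} worked out the birational models defined by the
$S_7$-invariant classes. For $n\geq 10$ the cone is known not to be
polyhedral \cite{CLTU}. These results exhibit particular rays or treat
small linear sections, and they do not suggest a rule governing the
shape of the cone for $n=7$.

In this paper we find such a rule for a part of the cone which has full
dimension. Let $M=\ov M_{0,7}$, over $\C$. Write a divisor class as
$$D=\sum_{|I|=3}d_I\Delta_I+\sum_{i<j}d_{ij}\Delta_{ij},$$
where $\Delta_I$ and $\Delta_{ij}$ are the $35+21$ boundary divisors,
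and put
\begin{equation}
q(D)=-2\sum_I d_I^2+2\sum_{\{I,J\}:\ I\cap J=\emptyset}d_Id_J.\label{q}
\end{equation}
This number depends only on the class $D$. It is the quadratic form of
the odd graph, whose vertices are the triples in a set of seven
elements, two triples being joined when they are disjoint. We prove
that, in the region defined by the 21 inequalities
$\sum_k d_{ijk}\leq 3d_{ij}$, the effective cone obeys the same rule as
on a K3 surface: modulo the $\Delta_{ij}$, it is the closed cone spanned
by the integral classes of positive degree with $q\geq-2$. The simple
roots of $q$ correspond bijectively to the prime divisors on $M$ with
$q<0$, and all these divisors are extremal. The volume of a
pseudo-effective class in our region is $q(P)^2$, where $P$ is its
positive part in the sense of Zariski with respect to $q$.

This falls short of a description of the whole cone. Outside the
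region our condition is only proved to be necessary, and we do not
classify the extremal divisors with $q\geq0$. We do show that every
boundary point of the cone either lies on one of the supporting
hyperplanes found here, or has a neighbourhood in which the cone is
rational polyhedral.

The idea of the proof is as follows. The inverse of the Vandermonde
determinant of seven points defines a tricanonical form on $M$, with
simple poles along the $\Delta_{ij}$ and no other zeros or poles. We
show by an explicit change of variables that the variety obtained by
extracting its cube root is birational to the Hilbert square $H$ of a K3
surface of Picard number 20. A comparison of discrepancies then shows
that, in codimension one, $H$ is an \'etale cover of the complement to
the $\Delta_{ij}$. The form (\ref{q}) turns out to be the
Beauville--Bogomolov form of $H$, so that the results of Boucksom
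\cite{Bo} and Markman \cite{Ma} on divisors on hyperk\"ahler manifolds
apply. There is a precedent in dimension two. One of the two K3 surfaces
studied by Vinberg \cite{Vi} is birational to a double cover of
$\ov M_{0,5}$ branched along the boundary. The K3 surface used here is
the other one.

The paper has five sections. Section \ref{S1} collects the facts about
the boundary of $M$ that we need. Section \ref{S2} introduces $H$ and
states the results quoted from hyperk\"ahler geometry. The triple cover
is constructed in Section \ref{S3}, and its Picard lattice and effective
cone are computed in Section \ref{S4}. Theorem \ref{main} and its
corollaries are in Section \ref{S5}.

\section{Boundary divisors}\label{S1}

All varieties are defined over $\C$. For a smooth projective variety $X$
we denote by $N^1(X)$ the real vector space of numerical divisor classes,
and by $\Eff(X)\subset N^1(X)$ the pseudo-effective cone. This cone
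contains no line. We shall use the following standard remark several
times.

\begin{lem}\label{remove}
Let $G\subset X$ be a prime divisor, and let $\ell$ be a linear form on
$N^1(X)$ which is negative on $G$ and non-negative on all other prime
divisors. If $D\in\Eff(X)$, then $D-tG\in\Eff(X)$, where
$t=\max\{0,\ell(D)/\ell(G)\}$.
\end{lem}
{\em Proof} If $D$ is an effective $\R$-divisor, then the coefficient of
$G$ in $D$ is at least $t$. The general case follows, since $t$ depends
continuously on $D$. QED

\medskip

Let $M=\ov M_{0,7}$, with marked points $z_1,\ldots,z_7$ and canonical
class $K$. For $A\subset\{1,\ldots,7\}$ with $2\leq|A|\leq5$, let
$\Delta_A$ be the divisor of curves with a node separating $A$ from its
complement. Complementary sets give the same divisor, so the boundary
consists of 21 divisors $\Delta_{ij}$ and 35 divisors $\Delta_I$. The
letters $I$ and $J$ will always denote triples. The boundary has simple
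normal crossings, and its components generate $\Pic M$, see \cite{K}.
Put
$$B=\sum_{i<j}\Delta_{ij},\qquad U=M\setminus B.$$
Pulling back two boundary points of $\ov M_{0,4}$ we obtain the relation
\begin{equation}
\sum_{k=5}^7(\Delta_{12k}+\Delta_{34k})=
\sum_{k=5}^7(\Delta_{13k}+\Delta_{24k})\quad\text{in }\Pic U.\label{keel}
\end{equation}

Fix five general points on $\P^1$, labelled by the indices other than
$i$ and $j$, and attach a rational tail carrying $z_i$ and $z_j$ at a
variable point. This defines a curve $C_{ij}\subset\Delta_{ij}$, and
such curves cover a dense subset of $\Delta_{ij}$. The curve $C_{ij}$
meets each of the five divisors $\Delta_{ijk}$ transversally in one
point, and meets no other boundary divisor apart from $\Delta_{ij}$.
The cotangent line at the variable point has degree $5-2=3$ on $C_{ij}$.
Hence
\begin{equation}
\Delta_{ij}\cdot C_{ij}=-3,\qquad
\Delta_{kl}\cdot C_{ij}=0\ \text{ if }\{k,l\}\neq\{i,j\},\label{cij}
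\end{equation}
and $G\cdot C_{ij}\geq0$ for every prime divisor $G\neq\Delta_{ij}$.
In particular, the classes $\Delta_{ij}$ are linearly independent.

Let $V=\prod_{i<j}(z_i-z_j)$. The substitution
$z\mapsto(az+b)/(cz+d)$ multiplies $V$ by
\begin{equation}
\Big((ad-bc)^7\prod_{i=1}^7(cz_i+d)^{-2}\Big)^3,\label{cube}
\end{equation}
so that the tricanonical form $(dz_1\wedge\ldots\wedge dz_7)^{\otimes3}/V$
on $(\P^1)^7$ is ${\rm PGL}(2)$-invariant. Contracting each factor with a
basis of the Lie algebra of ${\rm PGL}(2)$ we obtain a rational
tricanonical form $\Omega$ on $M$. It is $S_7$-invariant up to sign.
For any choice of an affine coordinate on the generic curve such that
$z_1,\ldots,z_7\in\C(M)$, we have $\Omega=\eta^{\otimes3}/V$, where
$\eta$ is a rational 4-form on $M$.

\begin{lem}\label{omega}
The divisor of $\Omega$ is $-B$. In particular, $3K=-B$ and
$K\cdot C_{ij}=1$.
\end{lem}
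{\em Proof} The form has no zeros or poles on $M_{0,7}$. By symmetry it
is enough to compute its order along $\Delta_A$ for $A=\{1,\ldots,k\}$,
where $k=2$ or $3$. Fix $z_5,z_6,z_7$, so that $\Omega$ is a constant
multiple of $(dz_1\wedge\ldots\wedge dz_4)^{\otimes3}/V$. Write
$z_2=z_1+\varepsilon$, and also $z_3=z_1+\varepsilon y$ if $k=3$. Then
$\varepsilon$ is a local equation of $\Delta_A$ at its general point.
The order of $\Omega$ is $3(k-2)-k(k-1)/2$, which is $-1$ for $k=2$ and
$0$ for $k=3$. QED

\section{A K3 surface and its Hilbert square}\label{S2}

Consider $\P^1\times\P^1$ with homogeneous coordinates
$(x_1:x_2:x_3)$ and $(y_1:y_2:y_3)$ subject to $\sum x_i=\sum y_j=0$.
Let $S$ be the minimal resolution of the triple cover
$$u^3=x_1x_2x_3\,y_1y_2y_3,$$
where $u$ has bidegree $(1,1)$. This cover has nine singular points of
type ${\rm A}_2$, trivial canonical class and irregularity zero. Thus
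$S$ is a K3 surface. Let $\sigma$ be a generator of the covering group.

The two rulings and the 18 exceptional curves span a sublattice of rank
20 in $\Pic S$, which must have finite index. Since $\sigma$ has order 3,
it preserves each exceptional curve. Therefore $\sigma$ acts trivially
on $\Pic S$.

Let $\Gamma_i$ and $\Gamma_j'$ be the strict transforms of the
ramification curves over $x_i=0$ and $y_j=0$, respectively. These six
smooth rational curves are pairwise disjoint, since they lie in the fixed
locus of $\sigma$, which is smooth.

The functions $s_{ij}=x_iy_j/u$ identify the open set $u\neq0$ of $S$
with the surface
\begin{equation}
S^\circ=\Big\{(s_{ij})\in{\rm Mat}_{3\times3}\ \Big|\ {\rm rk}(s)=1,\
\sum_is_{ij}=\sum_js_{ij}=0,\ s_{11}s_{22}s_{33}=1\Big\}.\label{So}
\end{equation}
Here $\sigma$ acts as multiplication by a primitive cube root of unity.

Let $H$ be the Hilbert scheme of subschemes of length 2 of $S$. It is an
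irreducible holomorphic symplectic fourfold; in particular, its canonical
bundle is trivial. We write $(x,y)$ for the Beauville--Bogomolov form,
and $x^2$ for $(x,x)$. By \cite{Be} there is an orthogonal decomposition
$$\Pic H=\Pic S\oplus\Z\delta,\qquad\delta^2=-2,$$
where $2\delta$ is the class of the exceptional divisor of
$H\to{\rm Sym}^2S$. The class of an irreducible curve $\Gamma\subset S$
corresponds to the prime divisor $\Gamma^H$ of subschemes meeting
$\Gamma$. Thus $\Pic H$ is an even lattice of signature $(1,20)$, on which
$\sigma$ acts trivially. We call the vectors of square $-2$ {\sl roots}.

We shall use the following results, which hold for all projective
fourfolds of this deformation type.

\medskip

\noindent(H1) Birational self-maps of $H$ are isomorphisms in codimension
one, and act on $\Pic H$ by isometries \cite{Hu}.

\smallskip

\noindent(H2) Distinct prime divisors $E$ and $E'$ satisfy $(E,E')\geq0$.
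The component of the cone $x^2>0$ which contains the ample classes is
contained in $\Eff(H)$ \cite[Section 4]{Bo}.

\smallskip

\noindent(H3) The class of a prime divisor of negative square is a root
or twice a root. Conversely, if $r\in\Pic H$ is a root, then a non-zero
multiple of $r$ is effective \cite[Section 1]{Ma}.

\smallskip

\noindent(H4) Every $x\in\Eff(H)$ is uniquely a sum $P+N$ with the
following properties: $(P,E)\geq0$ for all prime divisors $E$, and $N$ is
a non-negative combination of prime divisors which are orthogonal to $P$
and have negative definite Gram matrix. We have $\vol(x)=3(P,P)^2$
\cite[Section 4]{Bo}.

\smallskip

\noindent(H5) If $x\in\Pic H$ is such that $x^2>0$ and $(x,E)\geq0$ for
all prime divisors $E$, then
$$h^0(H,x)=\binom{x^2/2+3}{2}.$$
Indeed, $x$ is nef and big on some smooth symplectic birational model of
$H$, by \cite{MZ}. This model is deformation equivalent to $H$ \cite{Hu},
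so the formula follows from Kawamata--Viehweg vanishing and the
Riemann--Roch formula of \cite{EGL}.

\section{The triple cover}\label{S3}

Let $F=\C(M)(V^{1/3})$. By (\ref{cube}) this field does not depend on the
choice of the coordinate. It has degree 3 over $\C(M)$, because $\Omega$
has a simple pole and so is not a cube.

\begin{prop}\label{bir}
There is an isomorphism $F\simeq\C(H)$ which identifies the Galois group
of $F/\C(M)$ with the group generated by $\sigma$.
\end{prop}
{\em Proof} Write the marked points as
$a_1,a_2,a_3,b_1,b_2,b_3,z$, in this order. Let $f$ be the rational
function on $\P^1$ with divisor $\sum a_i-\sum b_j$ such that $f(z)=1$.
For a general configuration the fibre $f^{-1}(1)$ consists of $z$ and two
other distinct points $r_1$ and $r_2$. Choose a coordinate $t$ in which
these two points are $0$ and $\infty$. It is unique up to scaling and
inversion. The conditions $f(0)=f(\infty)=1$ say that
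$$f=\frac{p_a(t)}{p_b(t)},\quad\text{where}\quad
p_a=\prod(t-a_i),\quad p_b=\prod(t-b_j),\quad a_1a_2a_3=b_1b_2b_3.$$
Denote the last product by $c$. If $e_1$ and $e_2$ are the elementary
symmetric functions, then
\begin{equation}
p_b-p_a=\kappa\,t(t-z),\qquad\kappa=e_1(a)-e_1(b),\qquad
\kappa z=e_2(a)-e_2(b).\label{z}
\end{equation}
Thus $z$ is determined by $a$ and $b$. Let $T$ be the quotient of the
torus $\{a_1a_2a_3=b_1b_2b_3\}\subset(\C^*)^6$ by the scalars, and let
$\iota$ be the inversion of $T$. We have constructed a generically
injective rational map from $M$ to $T/\iota$. Both varieties are
irreducible of dimension 4, so this map is birational.

Put $\alpha_i=a_{i+1}-a_{i+2}$ and $\beta_j=b_{j+1}-b_{j+2}$, with
indices modulo 3. Let $\tilde T\to T$ be the triple cover given by
$$w^3=c\,\alpha_1\alpha_2\alpha_3\,\beta_1\beta_2\beta_3,$$
where $w$ has weight 3 with respect to the scalars. It is irreducible,
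since the right hand side has a simple zero along $a_1=a_2$. Define two
matrices by
$$s_{ij}=\frac{\alpha_i\,\beta_jb_j}{w},\qquad
s'_{ij}=\frac{\alpha_ia_i\,\beta_j}{w}.$$
We have $\sum\alpha_i=\sum\alpha_ia_i=0$, and similarly for $b$. Hence
both matrices satisfy the equations (\ref{So}). The identity
\begin{equation}
a_i/b_j=s'_{ij}/s_{ij}\label{ratio}
\end{equation}
recovers the point of $T$ from $(s,s')$, and then $s$ determines $w$.
Therefore $(s,s')$ is a birational map from $\tilde T$ to $S\times S$.
It identifies the covering group of $\tilde T\to T$ with the group
generated by $(\sigma,\sigma)$.

The inversion sends $\alpha_i$ to $-\alpha_ia_i/c$ and $\beta_j$ to
$-\beta_jb_j/c$. So it lifts to an involution of $\tilde T$ by the rule
$w\mapsto w/c^2$, and this involution exchanges $s$ and $s'$. It follows
that $\C(\tilde T)$ is a cyclic extension of $\C(M)$ of degree 6, and that
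its unique cubic subextension is $\C({\rm Sym}^2S)=\C(H)$.

It remains to check that $V$ is a cube in $\C(\tilde T)$. By (\ref{cube})
we can compute it in the coordinate $t$, normalized, say, by $b_1=1$.
From (\ref{z}) we obtain $p_b(z)=p_a(z)$ and
$\prod_ip_b(a_i)=-\kappa^3c\,p_a(z)$. Hence
$$V=\pm\prod_i\alpha_i\prod_j\beta_j\prod_ip_b(a_i)\cdot p_a(z)p_b(z)
=\pm\big(\kappa\,p_a(z)\,w\big)^3.$$
QED

\medskip

We fix this isomorphism. By Lemma \ref{omega} the form $\Omega$ has no
zeros or poles on $U$. Its cube roots therefore define a connected
\'etale cyclic triple cover $\pi:\tilde U\to U$ with function field $F$.
Since $3K$ is trivial on $U$, we have
\begin{equation}
\pi_*\cO_{\tilde U}\simeq\cO_U\oplus\cO_U(K)\oplus\cO_U(2K).\label{push}
\end{equation}

\begin{prop}\label{small}
The birational map between $\tilde U$ and $H$ is an isomorphism outside
closed subsets of codimension at least $2$.
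\end{prop}
{\em Proof} We need to show that the prime divisors of $\tilde U$ and
those of $H$ define the same set of valuations of $F$. Let $\xi$ be a
rational 4-form on $H$ such that $\xi^{\otimes3}=\Omega$. Let $\tilde v$
be a divisorial valuation of $F$. It lies over a divisorial valuation $v$
of $\C(M)$, with ramification index $e\in\{1,3\}$. Put
$$A(v)=1+\tfrac13\,\ord_v\Omega,\qquad
A(\tilde v)=1+\ord_{\tilde v}\,\xi.$$
The Riemann--Hurwitz formula gives $A(\tilde v)=eA(v)$.

By Lemma \ref{omega}, $A(v)$ is the log discrepancy of $v$ with respect
to the pair $(M,\frac13B)$. It equals $1$ if $v$ is a prime divisor of
$U$, and $2/3$ if $v$ is one of the $\Delta_{ij}$. Suppose that the centre
of $v$ on $M$ has codimension $m\geq2$. Choose regular parameters
$t_1,\ldots,t_m$ at its generic point which include equations of the
components of $B$ through this point. A reduced normal crossing divisor
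is log canonical, hence
$$A(v)\geq\tfrac23\sum_{i=1}^m v(t_i)\geq\tfrac43.$$

In all cases the integer $A(\tilde v)$ is positive. Thus $\xi$ has no
poles on $H$, and since the canonical bundle of $H$ is trivial, it has no
zeros either. As $H$ is smooth, it follows that $\tilde v$ is a prime
divisor of $H$ if and only if $A(\tilde v)=1$. By the above list of
values of $A(v)$, the equation $eA(v)=1$ forces $v$ to be a prime divisor
of $U$. Conversely, for such $v$ we have $e=1$ and $A(v)=1$. QED

\medskip

We can thus identify divisors, line bundles and their sections on
$\tilde U$ with those on $H$. Let
$$\lambda:\Pic M\longrightarrow\Pic U\stackrel{\pi^*}{\longrightarrow}
\Pic\tilde U=\Pic H$$
be the composed map. We use the same letter for its $\R$-linear extension.

\begin{cor}\label{lambda}
The map $\lambda$ is surjective. The linear map
$$N^1(M)\longrightarrow N^1(H)\oplus\R^{21},\qquad
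D\mapsto\big(\lambda(D),\,(D\cdot C_{ij})_{i<j}\big),$$
is an isomorphism, and the kernel of $\lambda$ in $N^1(M)$ is spanned by
the $\Delta_{ij}$.
\end{cor}
{\em Proof} Every line bundle on $H$ is $\sigma$-invariant. An invariant
line bundle on a projective variety can be linearized with respect to a
finite cyclic group, so it descends to $U$. This proves surjectivity.
Taking norms we see that the kernel of $\pi^*$ is killed by 3, which gives
the description of the kernel of $\lambda$. The remaining statement
follows from (\ref{cij}). QED

\section{The odd graph}\label{S4}

\begin{defi}
Consider the free abelian group on $35$ generators $\epsilon_I$ with the
symmetric bilinear form
$$(\epsilon_I,\epsilon_J)=\left\{\begin{array}{rl}
-2&\text{if }I=J,\\ 1&\text{if }I\cap J=\emptyset,\\
0&\text{otherwise.}\end{array}\right.$$
Let $\Lambda$ be its quotient by the radical of this form, and let
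$h=\sum_I\epsilon_I\in\Lambda$.
\end{defi}

Each triple is disjoint from four others, so that $(h,\epsilon_I)=2$ and
$h^2=70$.

\begin{prop}\label{gram}
The rule $\epsilon_I\mapsto\lambda(\Delta_I)$ defines an isometry
$\Lambda\simeq\Pic H$. Each $\lambda(\Delta_I)$ is the class of a prime
divisor $E_I\subset H$.
\end{prop}
{\em Proof} A permutation of the marked points preserves $\Omega$ up to
sign, and so lifts to $\tilde U$. By (H1) it follows that
$(\lambda(\Delta_I),\lambda(\Delta_J))$ depends only on $k=|I\cap J|$.
Denote this number by $g_k$.

Let us find the prime divisor of $U$ which lies under $\Gamma_1^H$. Let
$v$ be the valuation of $\C(S\times S)$ given by $\Gamma_1\times S$. Along
$\Gamma_1$ the section $u$ has a simple zero and $x_1$ has a triple zero.
Thus
$$v(s_{1j})=2,\qquad v(s_{2j})=v(s_{3j})=-1,\qquad v(s'_{ij})=0.$$
Normalize the coordinate $t$ by $b_1=1$. Then (\ref{ratio}) gives
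$$v(b_j)=0,\qquad v(a_1)=-2,\qquad v(a_2)=v(a_3)=1.$$
In (\ref{z}) we have $v(\kappa)=-2$ and $v(\kappa z)\geq-1$, hence
$v(z)\geq1$. So the marked points which specialize to $0$ are exactly
$a_2$, $a_3$ and $z$, and the centre of $v$ on $M$ is contained in
$\Delta_{237}$. By Proposition \ref{small} this centre is a divisor, so it
is equal to $\Delta_{237}$. Since $\pi$ is \'etale and $\Gamma_1^H$ is
$\sigma$-stable, we obtain $\pi^*\Delta_{237}=\Gamma_1^H$. By symmetry,
all the divisors $\pi^*\Delta_I$ are prime.

In the same way $\pi^*\Delta_{137}=\Gamma_2^H$. Exchanging $a$ and $b$,
which replaces $(s,s')$ by the transposes of $(s',s)$, we also obtain
$\pi^*\Delta_{567}=(\Gamma_1')^H$. The curves $\Gamma_1$, $\Gamma_2$ and
$\Gamma_1'$ are disjoint and have self-intersection $-2$. Therefore
$g_3=-2$ and $g_2=g_1=0$. Pairing (\ref{keel}) with $\Delta_{125}$ gives
$$g_3+2g_2+g_1+2g_0=2g_2+4g_1,$$
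whence $g_0=1$.

Thus $\epsilon_I\mapsto\lambda(\Delta_I)$ respects the forms. It is
surjective by Corollary \ref{lambda}, because the boundary divisors
generate $\Pic M$. Its kernel is the radical, because $\Pic H$ is
non-degenerate. QED

\medskip

From now on we identify $\Lambda$ with $\Pic H$. In particular, $\Lambda$
has signature $(1,20)$, and the form (\ref{q}) is $q(D)=\lambda(D)^2$.

\begin{defi}\label{cones}
Let $\cE\subset\Lambda\otimes\R$ be the closed convex cone spanned by the
vectors $x\in\Lambda$ such that $x^2\geq-2$ and $(x,h)>0$. A root $r$ is
positive if $(r,h)>0$, and simple if it spans an extremal ray of $\cE$.
Let
$$\cC=\{x\in\Lambda\otimes\R\ |\ x^2\geq0,\ (x,h)\geq0,\
(x,r)\geq0\text{ for all positive roots }r\}.$$
\end{defi}

The cone $x^2\geq0$, $(x,h)\geq0$ is self-dual, so $\cC$ is the dual cone
of $\cE$. It is the chamber containing $h$ of the group generated by the
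reflections in the roots.

\begin{prop}\label{effH}
We have $\Eff(H)=\cE$. Sending a divisor to the primitive vector on its
ray gives a bijection between the prime divisors of negative square on $H$
and the simple roots.
\end{prop}
{\em Proof} Let $E$ be a prime divisor. If $E$ is one of the $E_I$, then
$(E,h)=2$. Otherwise the numbers $(E,E_I)$ are non-negative by (H2), and
they are not all zero since the $E_I$ span $\Pic H$. So $(E,h)>0$ in all
cases. By (H3) the class of $E$ lies in $\cE$, hence $\Eff(H)\subset\cE$.

It also follows that $h$ lies in the same component of the cone $x^2>0$ as
the ample classes. By (H2) the generators of $\cE$ of non-negative square
are pseudo-effective. As $\Lambda$ is even, the other generators are
positive roots. By (H3) such a root has a non-zero effective multiple,
and pairing with $h$ shows that this is a positive multiple. Thus
$\Eff(H)=\cE$.

Let $E$ be a prime divisor with $E^2<0$, and suppose that $E=x_1+x_2$,
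where $x_i\in\cE$. By Lemma \ref{remove} we can write $x_i=t_iE+y_i$ with
$t_i\geq0$, $y_i\in\cE$ and $(y_i,E)\geq0$. Pairing the equality
$(1-t_1-t_2)E=y_1+y_2$ with $E$ gives $1-t_1-t_2\leq0$. Since $\cE$
contains no line, $y_1=y_2=0$. So $E$ spans an extremal ray, and the
primitive vector of this ray is a root, by (H3). No other prime divisor
lies on the same ray, by (H2). Conversely, a positive multiple of a simple
root is effective, and by extremality its prime components lie on the ray
of this root. QED

\medskip

By (H4) and Proposition \ref{effH}, every $x\in\cE$ is uniquely a sum
$P(x)+N(x)$, where $P(x)\in\cC$, and $N(x)$ is a non-negative combination
of simple roots which are orthogonal to $P(x)$ and have negative definite
Gram matrix. This decomposition is determined by the lattice $\Lambda$
and the vector $h$.

\section{Main theorem}\label{S5}

The statement involves only the following combinatorial data:

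\smallskip

$\Lambda$ is the lattice of the odd graph, with the cones
$\cC\subset\cE$ of Definition \ref{cones};

$\lambda:\Pic M\to\Lambda$ sends $\Delta_I$ to $\epsilon_I$ and
$\Delta_{ij}$ to $0$, and $q(D)=\lambda(D)^2$;

$\cN\subset N^1(M)$ is the cone given by $D\cdot C_{ij}\leq0$ for all
$i<j$.

\smallskip

\noindent In the notation of the introduction,
$D\cdot C_{ij}=\sum_kd_{ijk}-3d_{ij}$. Since $K\cdot C_{ij}=1$, the
anticanonical class is an interior point of $\cN$.

\begin{theo}\label{main}
Let $M=\ov M_{0,7}$.

{\rm (i)} If $D\in N^1(M)$ is pseudo-effective, then $\lambda(D)\in\cE$.
For $D\in\cN$ the converse holds, so that
$$\Eff(M)\cap\cN=\lambda^{-1}(\cE)\cap\cN\simeq\cE\times\R_{\leq0}^{21}.$$

{\rm (ii)} For every simple root $r\in\Lambda$ there is a unique prime
divisor $G_r\subset M$ such that $\lambda(G_r)$ is $r$ or $2r$. These are
all the prime divisors with $q<0$. The classes of $G_r$ and of the $21$
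divisors $\Delta_{ij}$ span a simplicial face of $\Eff(M)$. In particular,
$G_r$ is extremal.

{\rm (iii)} If $D\in\cN$ is pseudo-effective and $P=P(\lambda(D))$, then
$\vol(D)=(P,P)^2$.

{\rm (iv)} If $D\in\cN$ is integral, $\lambda(D)\in\cC$ and $q(D)>0$, then
$$h^0(M,D)+h^0(M,D+K)+h^0(M,D+2K)=\binom{q(D)/2+3}{2}.$$
\end{theo}
{\em Proof} (i) The map $\lambda$ sends effective classes to effective
classes, so the first statement follows from Proposition \ref{effH}.

Let $D\in\cN$ be a rational class such that $\lambda(D)$ is represented by
an effective $\Q$-divisor $\Theta$ on $H$. Let $G$ be the closure in $M$
of $\frac13\pi_*\Theta$. It is effective and contains none of the
$\Delta_{ij}$. Since $\sigma$ acts trivially on $\Pic H$, we have
$\lambda(G)=\lambda(D)$. By Corollary \ref{lambda} we can write
$D=G+\sum m_{ij}\Delta_{ij}$. Now (\ref{cij}) gives
$$3m_{ij}=G\cdot C_{ij}-D\cdot C_{ij}\geq0,$$
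so $D$ is effective. The isomorphism of Corollary \ref{lambda} is defined
over $\Q$, and identifies $\lambda^{-1}(\cE)\cap\cN$ with
$\cE\times\R_{\leq0}^{21}$. Hence the classes just considered are dense in
$\lambda^{-1}(\cE)\cap\cN$. This proves (i).

(ii) Let $G$ be a prime divisor of $U$. Then $\pi^*G$ is either prime, or
a sum of three distinct prime divisors with the same class. In the second
case $q(G)\geq0$, by (H2). Conversely, a prime divisor $E\subset H$ with
$E^2<0$ satisfies $(E,\sigma E)<0$. So it is $\sigma$-stable, and is the
inverse image of a prime divisor of $U$. As $q(\Delta_{ij})=0$, the first
two statements follow from Proposition \ref{effH} and (H3).

By (i), the pseudo-effective classes $D$ such that
$\lambda(D)\in\R_{\geq0}\,r$ form a face of $\Eff(M)$. It contains the
linearly independent classes $G_r$ and $\Delta_{ij}$. Every $D$ in this
face can be written as $tG_r+\sum m_{ij}\Delta_{ij}$ with $t\geq0$, and we
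must show that $m_{ij}\geq0$. By (H2), Lemma \ref{remove} applies to $G_r$
and the linear form $(\lambda(\cdot),r)$. It shows that
$\sum m_{ij}\Delta_{ij}$ is pseudo-effective. Applying the same lemma to
$\Delta_{ij}$ and the intersection with $C_{ij}$, we remove one by one the
terms with $m_{ij}>0$. What remains is a pseudo-effective class whose
negative is effective, so it is zero.

Before proving (iii) and (iv) we show that
\begin{equation}
\sum_{k=0}^2h^0(M,D+kK)=h^0(H,\lambda(D))
\quad\text{for all integral }D\in\cN.\label{sum}
\end{equation}
Let $D'=D+kK$, where $k=0$, $1$ or $2$. Then $D'\cdot C_{ij}\leq2$. Take a
non-zero section of $D'$ over $U$. As a rational section on $M$ it has
divisor $G+\sum m_{ij}\Delta_{ij}$, where $G$ is effective and contains
none of the $\Delta_{ij}$, and $m_{ij}\in\Z$. By (\ref{cij}),
$$3m_{ij}=G\cdot C_{ij}-D'\cdot C_{ij}\geq-2,$$
so that $m_{ij}\geq0$. Thus $H^0(M,D')=H^0(U,D')$. Now (\ref{sum}) follows
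from (\ref{push}), the projection formula and Proposition \ref{small}.

Statement (iv) follows from (\ref{sum}) and (H5). To prove (iii) we can
assume, by (i) and the continuity and homogeneity of volume, that $D$ is
integral and big. For fixed $k$ we have
$$h^0(M,mD+kK)=\vol(D)\,m^4/4!+o(m^4).$$
Applying (\ref{sum}) to $mD$ we obtain $3\,\vol(D)=\vol(\lambda(D))$, and
we conclude by (H4). QED

\medskip

The next two statements concern the whole of $\Eff(M)$. Recall that the
cone of movable curve classes is the dual of the pseudo-effective cone
\cite{BDPP}.

\begin{cor}\label{curves}
For $x\in\Lambda\otimes\R$ let $\gamma_x$ be the curve class on $M$ such
that $D\cdot\gamma_x=(\lambda(D),x)$ for all $D$. Every movable curve
class $\gamma$ on $M$ satisfies $K\cdot\gamma\leq0$. Those with
$K\cdot\gamma=0$ are exactly the classes $\gamma_x$ with $x\in\cC$.
\end{cor}
{\em Proof} We have $-3K=\sum\Delta_{ij}$. Hence a movable class $\gamma$
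satisfies $K\cdot\gamma\leq0$, with equality if and only if it is
orthogonal to all the $\Delta_{ij}$. By Corollary \ref{lambda} this means
that $\gamma=\gamma_x$ for some $x$. Theorem \ref{main} (i) gives
$\lambda(\Eff(M))=\cE$. So $\gamma_x$ is movable if and only if $x$ lies
in the dual cone of $\cE$, which is $\cC$. QED

\begin{cor}
Let $D\in\Eff(M)$. Then either $D\cdot\gamma_x=0$ for some non-zero
$x\in\cC$, or $\Eff(M)$ coincides with a rational polyhedral cone in a
neighbourhood of $D$.
\end{cor}
{\em Proof} If the first alternative fails, then $\lambda(D)$ is an
interior point of $\cE$. For large $m$ the class $D+mB$ is an interior
point of $\cN$, so it is big by Theorem \ref{main} (i). By convexity $D+B$
is big. Write $D+B=L+\Theta$, where $L$ is an ample $\Q$-divisor and
$\Theta$ is an effective $\R$-divisor. Then
$$\varepsilon D=K+\big(\tfrac13-\varepsilon\big)B+\varepsilon\Theta
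+\varepsilon L,$$
and the pair $(M,(\frac13-\varepsilon)B+\varepsilon\Theta)$ is klt for
small rational $\varepsilon>0$. By \cite[Cor.~1.1.5]{BCHM}, the
pseudo-effective cone is rational polyhedral near the sum of a klt log
canonical class and an ample class. QED

\medskip

We end with some examples. The class $D=2B+\sum_I\Delta_I$ has
$D\cdot C_{ij}=-1$ and $\lambda(D)=h$. Hence $\vol(D)=4900$, and the three
spaces in Theorem \ref{main} (iv) have total dimension 703.

The $\epsilon_I$ are simple roots, and the corresponding divisors are the
$\Delta_I$. More generally, every smooth rational curve on $S$ gives a
simple root, and so an extremal divisor on $M$.

The root $\delta$ is also simple. In the notation of the proof of
Proposition \ref{bir}, $G_\delta$ is the closure of the locus $r_1=r_2$ in
$M_{0,7}$. Indeed, along this locus the cross-ratios of $r_1$ or $r_2$
with either of the triples $a$ and $b$ stay non-degenerate, so $s$ and
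$s'$ stay in $S^\circ$. The cross-ratios $a_i/b_j$ become 1, so that
$s=s'$ by (\ref{ratio}). Thus $\lambda(G_\delta)=2\delta$. In a coordinate
in which $z_7=\infty$, the divisor $G_\delta$ is given by
$$\big(e_2(a)-e_2(b)\big)^2=
4\big(e_1(a)-e_1(b)\big)\big(a_1a_2a_3-b_1b_2b_3\big).$$

\end{document}
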